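# Structurally stable linear operators have the shadowing property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every structurally stable invertible operator on a real or complex Banach space has the shadowing property. No condition is imposed on the conjugacies, and stability under $C^\infty$-small perturbations suffices. On every Hilbert space, we show that structural stability, strong structural stability, shadowing and generalized hyperbolicity are equivalent. On every Banach space, an operator has shadowing if and only if its direct sum with a fixed weighted shift is structurally stable. This yields a strongly structurally stable operator that is not generalized hyperbolic, answering a question of Bernardes and Messaoudi.

## 1. Introduction

Let $X$ be a real or complex Banach space, let $T\in GL(X)$, and let $\mathbb T$ be the unit circle. Spectral notions for a real operator refer to its complexification $T_{\mathbb C}$.

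- $T$ is **structurally stable** if there is $\delta>0$ such that $T+\beta$ is topologically conjugate to $T$ for every $\beta:X\to X$ with $\|\beta\|_\infty\le\delta$ and $\operatorname{Lip}\beta\le\delta$.
- $T$ is **strongly structurally stable** if, for every $\gamma>0$, one can choose $\delta$ and the conjugacies $H$ so that $\|H-I\|_\infty\le\gamma$.
- $T$ has **shadowing** if for every $\gamma>0$ there is $\delta>0$ such that, whenever $\sup_{n\in\mathbb Z}\|x_{n+1}-Tx_n\|\le\delta$, some $x$ satisfies $\sup_n\|x_n-T^nx\|\le\gamma$.
- $T$ is **generalized hyperbolic** if $X=M\oplus N$ with $M,N$ closed, $TM\subset M$, $T^{-1}N\subset N$, and both $T|_M$ and $T^{-1}|_N$ have spectral radius less than $1$. It is **hyperbolic** if $\sigma(T)\cap\mathbb T=\emptyset$.

### Previous results

In finite dimensions, structural stability is equivalent to hyperbolicity (Hartman, Robbin; see [R]). Bernardes and Messaoudi found nonhyperbolic structurally stable operators [BM21] and proved that generalized hyperbolicity implies strong structural stability [BM20]. They raised three problems in [BM20].

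1. Is every structurally stable operator generalized hyperbolic? (See also [BCDFP, Problem F].)
2. Is every structurally stable operator strongly structurally stable?
3. Does every infinite-dimensional Banach space support a nonhyperbolic (strongly) structurally stable operator?

The best known necessary conditions concern *strong* structural stability. Bayart [Ba] showed that it is equivalent to shadowing for weighted shifts. Messaoudi, Tofanin Neto, Saavedra and Tsokanos [MTST] showed that it always implies shadowing. Wu, Wang and Zhang [WWZ] showed that it implies hyperbolicity for scalar-plus-compact operators, which settles the strong version of Problem 3. The proofs in [MTST] and [WWZ] rest on the bound for $\|H-I\|_\infty$. For ordinary structural stability, necessary conditions were known under extra hypotheses such as expansivity [BM21].

The best known sufficient condition for structural stability is *pseudo-hyperbolicity*, which is equivalent to right invertibility of $T-\lambda$ for every $\lambda\in\mathbb T$ [MTST]. It follows from generalized hyperbolicity and is strictly stronger than shadowing [MTST, P]. Dragičević and Pituk [DP2] proved that shadowing is equivalent to topological stability, which provides only semiconjugacies. Pituk [P] proved that shadowing implies generalized hyperbolicity on separable complex Hilbert spaces, and left the nonseparable case open.

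### New results

Smoothness below is real Fréchet smoothness.

**Theorem A.** *Suppose that $T\in GL(X)$ does not have shadowing. Then there are $C^\infty$ maps $\beta_k:X\to X$, each with values in a finite-dimensional subspace, such that*

- *$\|D^r\beta_k\|_\infty\to0$ as $k\to\infty$, for every $r\ge0$;*
- *$T+\beta_k$ is not topologically conjugate to any bounded linear operator.*

*In particular, every structurally stable operator has shadowing.*

**Theorem B.** *For an invertible operator on any real or complex Hilbert space, the following are equivalent: structural stability, strong structural stability, shadowing, and generalized hyperbolicity.*

For the third theorem, let $W=c_0(\mathbb N,X)$, where $\mathbb N=\{1,2,\dots\}$, and put
$$Y=\{u:\mathbb Z\to W:\ 2^{-|n|}\|u(n)\|\to0\text{ as }|n|\to\infty\},\qquad \|u\|=\sup_n2^{-|n|}\|u(n)\|.$$
Define $G\in GL(Y)$ by $(Gu)(n)=u(n+1)$. This operator depends only on $X$.

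**Theorem C.** *For $T\in GL(X)$, the following are equivalent:*

1. *$T$ has shadowing;*
2. *$T\oplus G$ is strongly structurally stable;*
3. *$T\oplus G$ is structurally stable.*

*Thus the operators with shadowing are exactly the direct summands of structurally stable operators.*

**Corollary D.**

1. *There is a strongly structurally stable operator on a separable Banach space that is not pseudo-hyperbolic, and hence not generalized hyperbolic.*
2. *If $X$ is complex and $\ker(T-\lambda)$ is complemented for every $\lambda\in\mathbb T$, then structural stability, strong structural stability and shadowing are equivalent for $T$. This includes all invertible bilateral weighted shifts on $\ell_p(\mathbb Z)$, $1\le p<\infty$, and on $c_0(\mathbb Z)$.*
3. *If $T$ is structurally stable and not hyperbolic, then every $\lambda\in\mathbb T$ is an eigenvalue. In particular, a structurally stable operator that is expansive, or scalar-plus-compact, is hyperbolic. The Argyros–Haydon space supports no nonhyperbolic structurally stable operator.*

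So Problem 1 has a negative answer on Banach spaces and a positive answer on Hilbert spaces. Problem 3 has a negative answer in its remaining, ordinary version. Problem 2 has a positive answer on Hilbert spaces and in the setting of D(2). We do not decide whether shadowing implies structural stability of $T$ itself on every Banach space, and Problem 2 remains open in that generality.

### Method

Theorem A develops the idea of [WWZ, Proposition 2]. There, an isolated unimodular eigenvalue $\mu$ gives a map $\Phi$ onto $\mathbb R$ or $\mathbb C$ with $\Phi T=\mu\Phi$. A small perturbation, prescribed along a finite orbit segment, makes $\Phi$ drift. The drift is incompatible with a conjugacy close to the identity.

We create such a map by a finite-rank perturbation, without assuming any isolated spectrum. At the same time we close the segment into a periodic orbit, by moving the eigenvalue to a root of unity as in classical finite-dimensional arguments (cf. [F]). The drift then determines which nearby points are periodic, and this is visible to every conjugacy.

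We use the following theorem of Dragičević and Pituk [DP1, Theorem 2.2], also proved in [MTST]:
$$T\text{ has shadowing}\iff T-\lambda\text{ is onto for every }\lambda\in\mathbb T.\tag{1}$$
It is stated for complex spaces. The real case follows because $T_{\mathbb C}$, as a real operator, is $T\oplus T$.

We also use three standard facts. An operator is onto if and only if its adjoint is bounded below. The surjective operators form an open set. The operators that are bounded below and not onto also form an open set.

## 2. Proof of Theorem A

Shadowing and topological conjugacy do not depend on the scalar field, so in this section we regard $X$ as a real space.

**Lemma 1.** *Suppose that $\mu\in\mathbb T$ and that $T_{\mathbb C}-\mu$ is neither onto nor bounded below. Let $V=\mathbb R$ if $\mu=\pm1$, and otherwise let $V=\mathbb C$, regarded as a real space. For every $\eta>0$ there are a root of unity $\nu\in V$ and bounded real-linear maps*
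$$A:X\to X,\qquad J:V\to X,\qquad P:X\to V$$
*such that $\|A\|\le\eta$, $\operatorname{rank}A\le4$, $J$ is injective, $P$ is onto, and*
$$(T+A)J=J\nu,\qquad P(T+A)=\nu P.\tag{2}$$
*Here $\nu$ also denotes multiplication by $\nu$ on $V$.*

**Proof.** We first find bounded sequences $J_k:V\to X$ and $P_k:X\to V$ with the following properties.

- (a) $TJ_k-J_k\mu\to0$ and $P_kT-\mu P_k\to0$ in norm.
- (b) The $J_k$ have uniformly bounded left inverses $J_k^-$, and the $P_k$ have uniformly bounded right inverses $U_k$.
- (c) $P_kJ_k$ commutes with multiplication by every element of $V$.

If $\mu=\pm1$, neither $T-\mu$ nor its adjoint is bounded below. Take unit approximate eigenvectors $J_k(1)$ and unit approximate eigenfunctionals $P_k$. Then (a)–(c) hold.

Suppose that $\mu\notin\mathbb R$. Choose unit vectors $w_k\in X_{\mathbb C}$ and unit functionals $\varphi_k\in(X_{\mathbb C})^*$ with $(T_{\mathbb C}-\mu)w_k\to0$ and $\varphi_k(T_{\mathbb C}-\mu)\to0$. Put
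$$J_k\zeta=\operatorname{Re}(\zeta w_k),\qquad P_k=\varphi_k|_X.$$
Then (a) holds, and the norms of these maps are bounded above and away from zero.

The $J_k$ are uniformly bounded below for large $k$. Otherwise $J_k\zeta_k\to0$ along a subsequence, with $|\zeta_k|=1$. By (a), also $J_k(\mu\zeta_k)\to0$. The pair $(\zeta_k,\mu\zeta_k)$ is a rotation of the real basis $(1,\mu)$, so $\|J_k\|\to0$ along the subsequence, a contradiction. The Hahn–Banach theorem now gives the left inverses.

The same argument applies to the maps $V\to X^*$, $\zeta\mapsto\operatorname{Re}(\zeta P_k)$, with $T^*$ in place of $T$. Hence the adjoints of the $P_k$ are uniformly bounded below for large $k$. The images of the unit ball under these $P_k$ therefore contain a fixed disc about $0$. Bounded choices of preimages of $1$ and $i$ give the $U_k$. This proves (b).

To arrange (c), write $P_kJ_k\zeta=a_k\zeta+b_k\bar\zeta$. By (a),
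$$\mu P_kJ_k-P_kJ_k\mu=(\mu P_k-P_kT)J_k+P_k(TJ_k-J_k\mu)\to0.$$
The left side is the map $\zeta\mapsto(\mu-\bar\mu)b_k\bar\zeta$, so $b_k\to0$. Replace $J_k\zeta$ by $J_k\zeta-U_k(b_k\bar\zeta)$. Then (c) holds, and (a) and (b) persist for large $k$, with new left inverses.

In either case, choose roots of unity $\nu_k\in V$ tending to $\mu$. Set
$$E_k=J_k\nu_k-TJ_k,\qquad F_k=\nu_kP_k-P_kT.$$
Both tend to zero, and (c) gives $P_kE_k=F_kJ_k$. Define
$$A_k=E_kJ_k^-+U_kF_k(I-J_kJ_k^-).$$
Then $A_k\to0$ and $\operatorname{rank}A_k\le4$. Moreover $A_kJ_k=E_k$ and
$$P_kA_k=F_kJ_kJ_k^-+F_k(I-J_kJ_k^-)=F_k.$$
These two identities are (2). Take $k$ large. ∎

**Lemma 2.** *Under the hypothesis of Lemma 1, there are $C^\infty$ maps $\beta_k$, each with values in a finite-dimensional subspace, such that $\|D^r\beta_k\|_\infty\to0$ for every $r\ge0$ and, for each $k$, the fixed point set of some iterate of $T+\beta_k$ is not locally connected.*

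**Proof.** Apply Lemma 1 with $\eta=1/k$. Put $T'=T+A$, and let $n$ be the order of $\nu$.

We first make $A$ bounded as a map. Using an Auerbach basis of its range, write $Ax=\sum_i a_i(x)e_i$ with at most four terms, where $\|e_i\|=1$ and $\|a_i\|\le\eta$. Fix $\chi\in C_c^\infty(\mathbb R)$, independent of $k$, with $\chi(t)=t$ on $[-1,1]$. The map
$$\alpha(x)=\sum_i\eta\,\chi\big(a_i(x)/\eta\big)e_i$$
equals $A$ on the unit ball, and $\|D^r\alpha\|_\infty\le4\eta\|\chi^{(r)}\|_\infty$ for every $r\ge0$.

Rescale $J$ so that $\|J\|<1$. The points $v_j=J(\nu^j)$ form a periodic orbit of $T'$ in the open unit ball. Let $\psi\in X^*$ be the real part of a bounded left inverse of $J$. Then
$$\psi(v_0)=1,\qquad \psi(v_j)=\operatorname{Re}\nu^j<1\quad(0<j<n).$$
Choose $\rho\in C_c^\infty(\mathbb R)$ that vanishes near each $\psi(v_j)$ with $0<j<n$, and satisfies
$$\rho(1)=0,\qquad \rho(1+s)=e^{-1/s^2}\sin(\pi/s)\quad\text{for small }s\neq0.$$
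Choose $u\in X$ with $Pu=1$, and set
$$\beta_k(x)=\alpha(x)+\kappa\,\rho(\psi(x))\,u,\qquad f=T+\beta_k.$$
Here $\kappa>0$ is so small that the second summand of $\beta_k$ and its first $k$ derivatives are bounded by $1/k$. Thus $\|D^r\beta_k\|_\infty\to0$ for every $r$.

We have $f(v_j)=v_{j+1}$ for all $j$, and $f=T'$ near $v_j$ for $0<j<n$. Hence, on a sufficiently small neighbourhood $O$ of $v_0$,
$$f^n(x)=T'^{\,n}x+\kappa\,\rho(\psi(x))\,T'^{\,n-1}u.\tag{3}$$
Applying $P$ and using (2) gives
$$Pf^n(x)-Px=\kappa\,\rho(\psi(x))\,\nu^{n-1}\qquad(x\in O).$$
So $\rho\circ\psi$ vanishes on $\operatorname{Fix}(f^n)\cap O$. After shrinking $O$, the functional $\psi$ takes only countably many values on this set. It is therefore constant on every connected subset of it.

On the other hand, (3) shows that $(1+1/m)v_0\in\operatorname{Fix}(f^n)$ for every large integer $m$. These points converge to $v_0$ and have distinct values of $\psi$. So no neighbourhood of $v_0$ in $\operatorname{Fix}(f^n)$ that is contained in $O$ is connected. ∎

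**Proof of Theorem A.** Suppose first that $T-I$ is not onto. Choose $c$ outside its range, and let $\beta_k$ be the constant map $c/k$. Then $T+\beta_k$ has no fixed point, so it is not conjugate to a linear operator.

Now suppose that $T-I$ is onto. The set
$$\mathcal O=\{\lambda\in\mathbb T:T_{\mathbb C}-\lambda\text{ is onto}\}$$
is open in $\mathbb T$ and contains $1$. By (1), it is not all of $\mathbb T$. Since $\mathbb T$ is connected, $\mathcal O$ has a boundary point $\mu\notin\mathcal O$. The operator $T_{\mathbb C}-\mu$ is not onto but is a limit of surjections, so it is not bounded below. Lemma 2 therefore applies.

If $f$ is conjugate to a bounded linear operator $S$, then $\operatorname{Fix}(f^n)$ is homeomorphic to $\ker(S^n-I)$, which is locally connected. So none of the maps $T+\beta_k$ from Lemma 2 is conjugate to such an operator.

Finally, $\operatorname{Lip}\beta_k\le\|D\beta_k\|_\infty$. In both cases, then, $T$ is not structurally stable. ∎

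## 3. Proof of Theorem B

Generalized hyperbolicity implies strong structural stability [BM20, Theorem 1], and hence structural stability. By Theorem A, structural stability implies shadowing. It remains to show that shadowing implies generalized hyperbolicity.

For separable complex spaces this is [P, Theorem B]. The following argument needs neither restriction. It uses a Lyapunov quadratic form and the classical Potapov–Ginzburg exchange of variables.

Let $T$ have shadowing on a Hilbert space $X$, and put $S=T^*$. By (1), $S-\lambda$ is bounded below for every $\lambda\in\mathbb T$. Hedlund's theorem [H, Theorem 1], applied to the complexification if necessary, then gives $m\ge1$ such that
$$\max(\|S^mx\|,\|S^{-m}x\|)\ge2\|x\|\qquad(x\in X).$$
The form $q_0(x)=\sum_{k=0}^{m-1}\big(\|S^kx\|^2-\|S^{k-m}x\|^2\big)$ therefore satisfies
$$q_0(Sx)-q_0(x)=\|S^mx\|^2+\|S^{-m}x\|^2-2\|x\|^2\ge2\|x\|^2.$$

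Let $X=X_+\oplus X_-$ be the spectral decomposition, for $[0,\infty)$ and $(-\infty,0)$, of the self-adjoint operator representing $q_0$. For small $\eta>0$, the form
$$q(x)=q_0(x)+\eta\big(\|x_+\|^2-\|x_-\|^2\big)$$
satisfies $q(Sx)-q(x)\ge\|x\|^2$. Also $q(x)=|x_+|^2-|x_-|^2$ for an equivalent Hilbert norm $|\cdot|$ in which $X_+\perp X_-$. For all $x,y\in X$,
$$q(y)-q(x)=|y_++x_-|^2-|x_++y_-|^2.\tag{4}$$

When $y=Sx$, the left side of (4) is at least a fixed positive multiple of $|y_++x_-|^2$. Hence
$$(Sx)_++x_-\longmapsto x_++(Sx)_-$$
is a well-defined linear map on a subspace of $X$, of norm $\kappa<1$ with respect to $|\cdot|$. Extend it to an operator $K$ on $X$ of the same norm. Write
$$x\rightsquigarrow y\quad\text{if}\quad x_++y_-=K(y_++x_-).$$
This is a linear relation, and $x\rightsquigarrow Sx$ for every $x$.

For each $\xi\in X_-$ there is a unique square-summable chain $x_0\rightsquigarrow x_1\rightsquigarrow\cdots$ with $(x_0)_-=\xi$, and it depends boundedly and linearly on $\xi$. Indeed, in the unknowns $w_n=(x_n)_++(x_{n+1})_-$, the chain equations read
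$$w_n=K\big((w_{n+1})_++(w_{n-1})_-\big)\quad(n\ge0),\qquad (w_{-1})_-:=\xi.$$
The right side defines a $\kappa$-contraction of $\ell_2(\mathbb N_0,X)$.

Let $\mathcal S$ be the set of initial points of these chains. By (4), $q(x_n)$ is nondecreasing along a chain, and $q(x_1)-q(x_0)\ge(1-\kappa^2)|\xi|^2$. Since $q(x_n)\to0$, we get $|(x_0)_+|\le\kappa|\xi|$. Thus $\mathcal S$ is the graph of a linear strict contraction $X_-\to X_+$.

Symmetrically, the set $\mathcal U$ of terminal points of square-summable chains $\cdots\rightsquigarrow x_{-1}\rightsquigarrow x_0$ is the graph of a linear strict contraction $X_+\to X_-$. Consequently $X=\mathcal S\oplus\mathcal U$, with both summands closed. Since $x\rightsquigarrow Sx$, we have $S\mathcal U\subset\mathcal U$ and $S^{-1}\mathcal S\subset\mathcal S$.

Let $x_0\in\mathcal S$, with chain $(x_n)$. The sequence $S^nx_0-x_n$ is a chain starting at $0$. Extending it backwards by zeros shows that each of its terms lies in $\mathcal U$. Hence
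$$\sum_{n\ge0}\operatorname{dist}(S^nx_0,\mathcal U)^2\le\sum_{n\ge0}\|x_n\|^2\le C\|x_0\|^2.$$
Let $\widetilde S$ be the operator induced by $S$ on $X/\mathcal U\cong\mathcal S$. The last estimate shows that $\big(\sum_{n\ge0}\|\widetilde S^nz\|^2\big)^{1/2}$ is an equivalent norm on $X/\mathcal U$. In this norm $\widetilde S$ is a strict contraction, so its spectral radius is less than $1$. By symmetry, the same holds for the operator induced by $S^{-1}$ on $X/\mathcal S$.

Take $M=\mathcal U^\perp$ and $N=\mathcal S^\perp$ in the original inner product. Then $X=M\oplus N$, $TM\subset M$ and $T^{-1}N\subset N$. The restrictions $T|_M$ and $T^{-1}|_N$ are the adjoints of the two induced operators. So $T$ is generalized hyperbolic. ∎

## 4. A lifting lemma

The known proofs of structural stability use a bounded *linear* right inverse of the difference operator $x\mapsto(x_{n+1}-Tx_n)_n$. Shadowing gives only surjectivity, and continuous right inverses need not be Lipschitz. The next lemma provides a substitute: sequences can be lifted term by term, using only past terms, with a Lipschitz bound on oscillations.

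**Lemma 3.** *Let $Q:E\to X$ be a bounded linear surjection of Banach spaces. There is $\Lambda>0$ such that, for every $\delta>0$, there are continuous maps*
$$R_j:\{b\in X:\|b\|\le\delta\}^j\to E\qquad(j\ge1)$$
*for which the vectors $g_j=R_j(b_1,\dots,b_j)$ satisfy $Qg_j=b_j$, $\|g_j\|\le\Lambda\delta$, and*
$$\|g_j-g_i\|\le\Lambda\Big(\max_{i\le l\le j}\|b_l-b_i\|+9^{-i}\delta\Big)\qquad(1\le i\le j).\tag{5}$$

**Proof.** By the Bartle–Graves theorem [BG], there are $C>0$ and a continuous map $R:X\to E$ with $QR(v)=v$ and $\|R(v)\|\le\frac C2\|v\|$. Put
$$\mathcal C=\{e\in E:\|e\|\le C\|Qe\|\},\qquad s(e)=\max(0,\|e\|-C\|Qe\|).$$
Define $\Pi(0)=0$ and, for $e\ne0$,
$$\Pi(e)=(1-t)e+tR(Qe),\qquad t=\frac{s(e)}{s(e)+\frac C2\|Qe\|}.$$
The inequality $\|e\|\le C\|Qe\|+s(e)$ and the triangle inequality give
$$Q\Pi(e)=Qe,\qquad \Pi(e)\in\mathcal C,\qquad \|\Pi(e)-e\|\le3s(e).\tag{6}$$
In particular, $\Pi$ is continuous everywhere, including at $0$.

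*The construction.* Put $\ell_k=9^{-k}\delta$ and $b_0=0$. We maintain vectors $N_0,N_1,\ldots\in E$, all initially zero. At step $j$, start with $c_j=R(b_j-b_{j-1})$. Then, for $k=j,j-1,\dots,0$ in turn:

- compute $e=\Pi(N_k+c_k)$;
- put $t_k=\ell_k/\max(\ell_k,\|Qe\|)$ if $k\ge1$, and $t_0=1$;
- replace $N_k$ by $t_ke$, and put $c_{k-1}=(1-t_k)e$.

Let $g_j$ be the sum $\sum_kN_k$ after step $j$. It is a continuous function of $b_1,\dots,b_j$, and $Qg_j=b_j$. All the $N_k$ and $c_k$ lie in $\mathcal C$, and $\|QN_k\|\le\ell_k$ for $k\ge1$. Hence $\|QN_0\|\le9\delta/8$ and $\|g_j\|\le2C\delta$.

*The change in one step.* Within a given step, write $a_k=\|Qc_k\|$, so that $a_{-1}=0$. With $N_k$ denoting its value before the update,
$$s(N_k+c_k)\le C\big(\|QN_k\|+a_k-\|Q(N_k+c_k)\|\big)\le2C(a_k-a_{k-1}).$$
If $a_{k-1}=0$, the second inequality is the triangle inequality. If $a_{k-1}>0$, then $\|Q(N_k+c_k)\|=\ell_k+a_{k-1}$, so the nonnegative bracket is at most $a_k-a_{k-1}$.

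Fix $m\ge1$ and let $U=N_0+\dots+N_{m-1}$. In any step numbered at least $m$, the vector $U$ changes by $c_{m-1}$ plus the corrections made by $\Pi$ at the indices $k<m$. By (6) and telescoping,
$$\|\text{change of }U\|\le Ca_{m-1}+6Ca_{m-1}=7Ca_{m-1}.\tag{7}$$

*The change over an interval.* Let $1\le m\le i\le j$, put $\ell=\ell_m$, and assume that $\|b_l-b_i\|\le\ell/8$ for $i\le l\le j$.

Consider a step $l\in(i,j]$. Let $q$ and $q'$ be the values of $QU-b_i$ before and after it, and put $a=a_{m-1}$. If $a=0$, then $q'=q$. If $a>0$, the updated vector $v=QN_m$ has norm $\ell$, and $q'=q+(a/\ell)v$. The vector
$$w=q'+v=b_l-b_i-\sum_{k>m}QN_k$$
has norm at most $\ell/4$. Also $\|w-q\|=\ell+a$, and $q'=(1-\alpha)q+\alpha w$ with $\alpha=a/(\ell+a)$. Therefore
$$\|q'\|\le\|q\|-\alpha(\|q\|-\|w\|)\le\|q\|-\alpha(\ell/2+a)\le\|q\|-a/2.$$

After step $i$ we have $\|QU-b_i\|\le9\ell/8$. So the numbers $a_{m-1}$ from steps $i+1,\dots,j$ have sum at most $9\ell/4$. Since $\|\sum_{k\ge m}N_k\|\le9C\ell/8$ after every step, (7) gives
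$$\|g_j-g_i\|\le7C\cdot\tfrac94\ell+2\cdot\tfrac98C\ell=18C\ell_m.\tag{8}$$

Now let $1\le i\le j$ be arbitrary, and put $r=\max_{i\le l\le j}\|b_l-b_i\|$. If $r>\delta/72$, then $\|g_j-g_i\|\le4C\delta\le288Cr$. Otherwise, take the largest $m\in\{1,\dots,i\}$ with $r\le\ell_m/8$. Either $m=i$ or $\ell_m<72r$, so (8) gives (5) with $\Lambda=1296C$. ∎

## 5. Proof of Theorem C

The implication (2)⇒(3) is trivial. The implication (3)⇒(1) follows from Theorem A, because shadowing passes to direct summands.

For (1)⇒(2), we view $X\oplus c_0(\mathbb N,X)$ as a space of convergent sequences and change variables triangularly. This device is adapted from Toruńczyk's work on factors of normed spaces [To]. Triangularity will give bijectivity, and Lemma 3 will give continuity in both directions.

### Step 0. Green kernels

Assume that $T$ has shadowing. For $x\in X^{\mathbb Z}$, put $(Lx)(n)=x(n+1)-Tx(n)$. We recall the construction of decaying solutions from [DP2].

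The operator $L$ maps $\ell_\infty(\mathbb Z,X)$ onto itself: for small bounded $b$, solve $Lx=b$ recursively and subtract a shadowing orbit. For $0<\theta<1$, conjugating $L$ by the weights $\theta^{|n|}$ changes it by at most $\theta^{-1}-1$ in norm. The conjugated operator is therefore onto when $\theta$ is close to $1$. Fix such a $\theta$, and consider the Banach space
$$E=\Big\{g\in X^{\mathbb Z}:\ \|g\|_E:=\sup_n\theta^{-|n|}\|g(n)\|<\infty,\ \ (Lg)(n)=0\text{ for }n\neq0\Big\}.$$
Then $Q:E\to X$, $Qg=(Lg)(0)$, is onto. Let $\Lambda$ be the constant of Lemma 3 for $Q$, and put $c=\sum_{n\in\mathbb Z}\theta^{|n|}$.

For $G$ there is a linear Green operator. Let $P_-$ and $P_+$ be the projections of $Y$ onto the coordinates $n\le0$ and $n\ge1$. For $k\ge0$ we have $\|G^kP_-\|\le2^{-k}$ and $\|G^{-k}P_+\|\le2^{-k}$. For bounded $y\in Y^{\mathbb Z}$, define
$$(\Gamma y)(n)=\sum_{k\ge0}G^kP_-\,y(n-1-k)-\sum_{k\ge1}G^{-k}P_+\,y(n-1+k).$$
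This is a convolution whose coefficients have norms summing to at most $3$, and
$$(\Gamma y)(n+1)-G(\Gamma y)(n)=y(n).$$

Give $X\oplus Y$ the maximum norm and put $S=T\oplus G$. Fix $\delta>0$ with
$$\delta\le\tfrac16,\qquad 8c\Lambda\delta\le1,\qquad \delta\|S^{-1}\|<1.$$
Let $\beta:X\oplus Y\to X\oplus Y$ satisfy $\|\beta\|_\infty\le\delta$ and $\operatorname{Lip}\beta\le\delta$. Then $f=S+\beta$ is a homeomorphism, by the contraction principle. We construct a conjugacy between $f$ and $S$ within distance $(3+2c\Lambda)\delta$ of the identity. This will prove the theorem.

### Step 1. Coordinates on the space of orbits

Let $\Omega=X^{\mathbb Z}\times Y$, with its metrizable product topology and the shift $\sigma(x,u)=(x(\cdot+1),Gu)$.

Since $3\delta<1$, each $(x,u)\in\Omega$ determines a unique bounded sequence $e=(e^X,e^Y)$ in $X\oplus Y$ with
$$e(n)=\beta\big(x(n),\,G^nu+(\Gamma e^Y)(n)\big)\qquad(n\in\mathbb Z).\tag{9}$$
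The Picard iterates starting from $0$ converge uniformly in $(x,u)$ and $n$, and each of their coordinates is continuous on $\Omega$. So each $e(n)$ is continuous on $\Omega$ and bounded by $\delta$. By uniqueness, the map $(x,u)\mapsto e$ commutes with the shifts. Put $B(x,u)=e^X$ and
$$\Omega_f=\{(x,u):Lx=B(x,u)\},\qquad \Omega_0=\{(x,u):Lx=0\}.$$

Given $z\in X\oplus Y$, write $f^n(z)=(x(n),y(n))$ and $e(n)=\beta(f^n(z))$. Then $y-\Gamma e^Y$ is the $G$-orbit of $u=y(0)-(\Gamma e^Y)(0)$. So $e$ solves (9), and $(x,u)\in\Omega_f$. Conversely, if $(x,u)\in\Omega_f$, the arguments of $\beta$ in (9) form an $f$-orbit. These two constructions are continuous and mutually inverse.

Thus $z\mapsto(x,u)$ conjugates $f$ to $\sigma|_{\Omega_f}$, and
$$\|z-(x(0),u)\|\le3\delta.\tag{10}$$
Likewise, $(x,u)\mapsto(x(0),u)$ conjugates $\sigma|_{\Omega_0}$ to $S$.

### Step 2. A triangular bijection

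Let $\mathcal A$ be the set of arrays $p=(p_j(n))_{j\ge1,\,n\in\mathbb Z}$ in $X$ such that $\sup_j\|p_j(n)-p_1(n)\|$ is finite for each $n$ and is $o(2^{|n|})$ as $|n|\to\infty$.

Write $u_j(n)$ for the $j$-th entry of $u(n)\in W$. The formula
$$p_j(n)=x(n)+u_j(n)$$
identifies $\Omega$ with the set of $p\in\mathcal A$ for which $\lim_jp_j(n)$ exists for every $n$. Under this identification, $\sigma$ is the shift in $n$.

For $p\in\mathcal A$, the stopped array $\tau_jp=(p_1,\dots,p_j,p_j,p_j,\dots)$ lies in $\Omega$. Let $e_j$ be the solution of (9) at $\tau_jp$. Using Lemma 3, define
$$b_j=e_j^X,\qquad g_j(n)=R_j\big(b_1(n),\dots,b_j(n)\big)\in E,\qquad d_j(n)=\sum_{m\in\mathbb Z}\big[g_j(n-m)\big](m).$$
Then $d_j$ depends only on $p_1,\dots,p_j$, and
$$Ld_j=b_j,\qquad \|d_j(n)\|\le c\Lambda\delta.\tag{11}$$
Put $d_0=0$, and define $h:\mathcal A\to\mathcal A$ by
$$h(p)_j=p_j-d_{j-1}.$$
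This map commutes with the shift in $n$. It is a bijection: the equation $h(p)=p'$ has the unique recursive solution $p_j=p'_j+d_{j-1}$, and this solution lies in $\mathcal A$ by (11).

### Step 3. The map $h$ restricts to a homeomorphism of $\Omega$

Let $(p^s)_{s\in\Sigma}$ be a family in $\mathcal A$, indexed by a compact metric space. It is a continuous family in $\Omega$ if and only if the following hold.

- (i) Each $p^s_j(n)$ is continuous in $s$.
- (ii) $\sup_{s,j}\|p^s_j(n)-p^s_1(n)\|$ is finite for each $n$ and is $o(2^{|n|})$.
- (iii) For each $n$, the sequence $p^s_j(n)$ converges as $j\to\infty$, uniformly in $s$.

The conditions are necessary because compact subsets of $W$ and $Y$ have uniformly small tails. They are sufficient because uniform limits of continuous maps are continuous.

Put $p'^{\,s}=h(p^s)$. We claim that if either of the families $p,p'$ satisfies (i)–(iii), then so does the other. Taking $\Sigma$ to be a point then gives $h(\Omega)=\Omega$. Taking $\Sigma$ to be a convergent sequence with its limit gives the continuity of $h$ and $h^{-1}$ on $\Omega$.

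Condition (ii) transfers by (11). Condition (i) transfers by induction on $j$. Indeed, $p_1=p'_1$. If (i) holds for $p_1,\dots,p_j$, then $\tau_1p^s,\dots,\tau_jp^s$ are continuous families in $\Omega$. Hence $d_j(n)=p_{j+1}(n)-p'_{j+1}(n)$ is continuous in $s$.

For (iii), define the oscillation of a family of arrays $a=(a^s_j(n))$ in a Banach space by
$$\operatorname{osc}a=\sup_n\ \lim_{i\to\infty}\ \sup_{s\in\Sigma;\ j,l\ge i}\|a^s_j(n)-a^s_l(n)\|.$$
This quantity is subadditive, and (iii) says that it vanishes. For a uniformly bounded family, convolution in $n$ with operators whose norms sum to $\kappa$ multiplies the oscillation by at most $\kappa$, by dominated convergence.

Let $\omega=\operatorname{osc}p$. It is finite, because one of $p,p'$ has zero oscillation and their difference is uniformly bounded.

Suppress $s$ from the notation. As an element of $X^{\mathbb Z}\times Y$, the array $\tau_jp$ is $(p_j,u^{[j]})$, where
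$$u^{[j]}_k(m)=p_{\min(k,j)}(m)-p_j(m).$$
For $j,l\ge i$, it follows that
$$\|G^nu^{[j]}-G^nu^{[l]}\|\le2\sup_m\Big(2^{-|m-n|}\sup_{j',l'\ge i}\|p_{j'}(m)-p_{l'}(m)\|\Big).$$
For fixed $n$, condition (ii) makes the terms with large $|m|$ small, uniformly in $s$ and $i$. Only finitely many other values of $m$ remain. So the family $(G^nu^{[j]})_{j,n}$ has oscillation at most $2\omega$.

Equation (9) now gives, for the uniformly bounded family $e=(e_j(n))$,
$$\operatorname{osc}e\le\delta\,(2\omega+3\operatorname{osc}e).$$
Hence $\operatorname{osc}e\le4\delta\omega$. By (5), $\operatorname{osc}g\le\Lambda\operatorname{osc}b\le4\Lambda\delta\omega$. Evaluation at $m$ is an operator $E\to X$ of norm at most $\theta^{|m|}$, so
$$\operatorname{osc}d\le4c\Lambda\delta\,\omega\le\omega/2.$$
Consequently
$$\tfrac12\operatorname{osc}p\le\operatorname{osc}p'\le\tfrac32\operatorname{osc}p.$$
One of these two oscillations is zero, so both are. This proves the claim.

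### Step 4. The conjugacy

Let $p=(x,u)\in\Omega$ and $h(p)=(x',u')$. Then $d_j(n)\to x(n)-x'(n)$ for every $n$. Also $\tau_jp\to p$ in $\Omega$, because
$$\|u^{[j]}(n)-u(n)\|\le\sup_{k\ge j}\|u_k(n)\|\le\|u(n)\|,$$
and the middle term tends to zero for each $n$. Passing to the limit in (11) gives
$$Lx'=Lx-B(x,u).$$
Thus $h$ maps $\Omega_f$ homeomorphically onto $\Omega_0$, and it commutes with $\sigma$.

By Step 1, the map $H(z)=(x'(0),u')$ is a homeomorphism of $X\oplus Y$ with $H\circ f=S\circ H$. By (11),
$$\|x'(0)-x(0)\|\le c\Lambda\delta,\qquad \|u'-u\|\le2c\Lambda\delta.$$
Together with (10), this gives
$$\|H^{-1}-I\|_\infty=\|H-I\|_\infty\le(3+2c\Lambda)\delta.$$
The constants $c$ and $\Lambda$ do not depend on $\delta$, so $T\oplus G$ is strongly structurally stable. ∎

## 6. Proof of Corollary D

**(1)** By [MTST, Theorem 3.9], for $1<p<\infty$ with $p\ne2$ there is $T\in GL(\ell_p)$ that has shadowing and is not pseudo-hyperbolic. Thus $T-\lambda$ has no bounded linear right inverse for some $\lambda\in\mathbb T$.

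By Theorem C, $T\oplus G$ is strongly structurally stable, and it acts on a separable space. A right inverse of $(T\oplus G)-\lambda$ would compress to a right inverse of $T-\lambda$. So $T\oplus G$ is not pseudo-hyperbolic.

**(2)** Under this hypothesis, shadowing is equivalent to strong structural stability [MTST, Theorem 3.5]. Theorem A supplies the remaining implication. The eigenspaces of an invertible weighted shift have dimension at most one, so they are complemented.

**(3)** Complexify if necessary. By Theorem A and the criterion (1) of Section 1, $T-\lambda$ is onto for every $\lambda\in\mathbb T$. For each such $\lambda$, either $T-\lambda$ is invertible, or its adjoint is bounded below and not onto. The second alternative holds exactly when $\lambda$ is an eigenvalue. Both alternatives are open conditions, so one of them holds on all of $\mathbb T$.

An expansive operator has no nonzero fixed vector, and a scalar-plus-compact operator has countable spectrum. In either case the first alternative must hold. Finally, every operator on the Argyros–Haydon space is scalar-plus-compact [AH, Theorem 7.4]. ∎
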